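\documentclass[reqno]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title[Quasi-stationary measures by domination]{A short proof of the stability of
quasi-stationary measures in products of mixing Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{37C30, 37A30, 60J05}
\keywords{quasi-stationary measures, transfer operators, positive operators,
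tensorization, spectral stability, Markov chains.}

\begin{abstract}
We consider many independent copies of a mixing Markov chain, conditioned to avoid
a hole of small stationary measure. Tanzi and Tenaglia proved that this process has
a quasi-stationary density close to the stationary one, uniformly in the number of
copies. Their proof combines the ANOVA decomposition with a quantitative
Keller--Liverani theorem. We give a short proof that needs neither.

The main observation is that, by positivity, a fixed power of the conditioned
operator is close in operator norm to a projection of rank one. The contraction
principle then gives the density and the spectral gap. For a hole of measure $h$,
we find that the density is within $O(h^{1/p})$ of one in $L^p$ and that the rate of
survival is $1-O(h)$. This removes an $\varepsilon$ from both earlier exponents, and
the new ones are optimal. The Sobolev estimate of Tanzi and Tenaglia follows from
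the same density and a telescoping sum.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A system made of many particles may spend a very long time in a regime that it
eventually leaves. One way to describe such a regime is to remove a region of the
phase space, called a hole, and to look for a law that is invariant conditionally
on survival. Such laws are the quasi-stationary measures, whose study in dynamical
systems goes back to \cite{PY}. In \cite{JL} they are used to relate the
metastable states of the Curie--Weiss model to the equilibria of its mean-field
limit. For applications of this kind, estimates must not deteriorate as the number
of particles grows.

With this motivation, Tanzi and Tenaglia \cite{TT} recently studied $N$ independent
copies of a Markov chain on the circle $\T$ with stationary measure $\mu$. They
assume one of the following:
\begin{itemize}
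\item Hypothesis \ref{A}: the chain mixes exponentially fast in $L^2(\mu)$;
\item Hypothesis \ref{B}: one step of the chain strictly contracts functions of
mean zero, and gains one derivative.
\end{itemize}
Let $\mu_N$ be the product measure and $H\subset\T^N$ a hole of small measure
$h=\mu_N(H)$, with no restriction on its shape. Under Hypothesis \ref{A}, their
main result \cite[Theorem 2.1]{TT} gives a spectral gap in $L^p(\mu_N)$, for
$1<p<\infty$, and a quasi-stationary density $\psi$ with rate of survival $\lambda$
such that
\[
\|\psi-1\|_{L^p(\mu_N)}\lesssim h^{\frac1p-\varepsilon},\qquad
1-\lambda\lesssim h^{1-\varepsilon},
\]
with constants independent of $N$. Under Hypothesis \ref{B}, \cite[Theorem 2.2]{TT}
gives
\[
\|\psi-1\|_{W^{1,2}(\mu_N)}\lesssim\sqrt h,\qquad 1-\lambda\lesssim h.
\]
In this work we give a shorter and more elementary proof of both theorems. It also
allows $\varepsilon=0$ in the first.

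Write $P$ for the transfer operator of the product chain,
$L\phi=P(1_{\T^N\setminus H}\phi)$ for the conditioned operator, and
$\Pi\phi=\int\phi\,d\mu_N$. There are two things to do: to bound $P^n-\Pi$
uniformly in $N$, and to pass from $P$ to $L$. The second is the real difficulty,
because $P-L$ need not be small in norm, however small the hole (see
Remark \ref{rem:sharp}). Results on norm-small perturbations of killed processes,
such as the one for self-adjoint generators in \cite[Section 2]{RW}, therefore do
not apply. In \cite{TT}, whose proof is the only earlier one we know, the difficulty
is met by regarding $P-L$ as an operator from $L^q$ to $L^p$ with $q>p$. The
resolvent estimates of Keller and Liverani \cite{KL} are then made quantitative and
applied to two such pairs of spaces.

To prove Theorem \ref{thm1}, we stay in a single space and take a power. The
operator $P^n-L^n$ is positive and lies below $P^n$, which is almost $\Pi$. Up to a
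small error, it thus sends non-negative functions in the unit ball of $L^p$ to
functions bounded by $1$. These functions have small integral, since little mass
enters the hole in $n$ steps, and so they are small in $L^p$. This gives
\begin{equation}\label{eq:intro}
\|L^n-\Pi\|_{L^p\to L^p}\le
2\|P^n-\Pi\|_{L^p\to L^p}+\bigl(nh^{1-\frac1p}\bigr)^{\frac1p}.
\end{equation}
For one fixed $n$ and all small $h$, the right-hand side is at most $1/6$, and
Banach's fixed point theorem does the rest. To prove Theorem \ref{thm2}, we
differentiate the eigenvalue equation for the density already found. The gradient
bound needed there and the uniform bound on $P^n-\Pi$ come from the same
telescoping sum, in which the chain acts on one coordinate at a time.

Several ingredients have earlier sources. That domination transfers spectral
properties between positive operators is a classical theme \cite{Ca,Ma,RaW}, and
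\eqref{eq:intro} is a quantitative estimate in this spirit. In \cite{TT}, domination
is used to obtain a Lasota--Yorke inequality. We take from \cite{TT} the
interpolation from $L^2$ to $L^p$, and the idea of applying the contraction
principle to a normalized operator, which is done there for one step in $L^2$ under
Hypothesis \ref{B}. The uniform $L^2$ bound is the tensorization of maximal
correlation \cite{CF,Wi}, and our proof of it uses the martingale decomposition
familiar from the Efron--Stein inequality \cite{ES}. The gradient bound is, with
another constant, that of \cite[Proposition 5.2]{TT}; for the related tensorization
of reverse Poincar\'e inequalities, see \cite{BGS}. All these steps are proved
below. Beyond elementary functional analysis, we quote only the Riesz--Thorin
theorem.

Section \ref{sec:results} contains the hypotheses and the statements. The
telescoping inequality and the uniform mixing estimate are in
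Section \ref{sec:tensor}. We prove Theorem \ref{thm1} in Section \ref{sec:thm1} and
Theorem \ref{thm2} in Section \ref{sec:thm2}. In Section \ref{sec:cor} we recover
the results of \cite{TT} in their original form.

\section{Hypotheses and main results}\label{sec:results}

Functions are complex valued. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$ or
$L^p(\mu_N)$, and also for the corresponding operator norm. The open disc of centre
$z$ and radius $r$ is $B_r(z)$, with the convention $B_0(z)=\{z\}$.

Consider a Markov chain on $\T$ with a stationary probability measure $\mu$. Its
transfer operator $\cP_\mu$ sends the $\mu$-density of the law at one time to the
$\mu$-density of the law at the next. It is a \emph{Markov operator}: it is
positive, fixes $1$ and preserves integrals. Recall that a positive operator $T$
satisfies $|T\phi|\le T|\phi|$, and that a Markov operator has norm one on every
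$L^p$, $1\le p\le\infty$.

\begin{hypothesis}\label{A}
There are $C\ge1$ and $\gamma\in(0,1)$ such that
\[
\|\cP_\mu^n\phi\|_2\le C\gamma^n\|\phi\|_2
\qquad\text{for all } n\ge0 \text{ and all }\phi\in L^2(\mu)
\text{ with }\int\phi\,d\mu=0.
\]
\end{hypothesis}

The system of $N$ independent copies has stationary measure $\mu_N=\mu^{\otimes N}$,
and its transfer operator is the Markov operator $\cP_{\mu,N}=\cP_\mu^{\otimes N}$.
For a measurable hole $H\subset\T^N$, put
\[
\cP_{\mu,H}\phi:=\cP_{\mu,N}(1_{\T^N\setminus H}\,\phi),\qquad
\Pi\phi:=\int\phi\,d\mu_N,
\]
where $\Pi\phi$ is viewed as a constant function. A \emph{quasi-stationary density}
is a function $\psi\ge0$ with $\Pi\psi=1$ and $\cP_{\mu,H}\psi=\lambda\psi$ for some
$\lambda>0$, its \emph{rate of survival}. For $p\in(1,\infty)$, set
\[
\alpha_p:=2\min\Bigl\{\frac1p,1-\frac1p\Bigr\},\qquad \gamma_p:=\gamma^{\alpha_p}.
\]

\begin{theorem}\label{thm1}
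Assume Hypothesis \ref{A}, and let $p\in(1,\infty)$ and $\theta\in(\gamma_p,1)$.
There are $h_0,K>0$, depending only on $p,\theta,C,\gamma$, with the following
property. For every $N$ and every hole $H\subset\T^N$ with $h:=\mu_N(H)\le h_0$,
there is a quasi-stationary density $\psi\in L^p(\mu_N)$ whose rate of survival
$\lambda>\theta$ is an algebraically simple eigenvalue of $\cP_{\mu,H}$, and
\begin{equation}\label{eq:spectrum}
\sigma_{L^p(\mu_N)}(\cP_{\mu,H})\subset B_\theta(0)\cup\{\lambda\}.
\end{equation}
Moreover,
\begin{equation}\label{eq:rates}
\|\psi-1\|_p\le Kh^{\frac1p},\qquad 0\le1-\lambda\le Kh.
\end{equation}
\end{theorem}

For the second result we use the Sobolev norm
\[
\|\phi\|_{W^{1,2}(\mu_N)}:=\|\phi\|_2+\|\nabla\phi\|_2,\qquad
\|\nabla\phi\|_2^2=\sum_{i=1}^N\|\partial_i\phi\|_2^2.
\]

\begin{hypothesis}\label{B}
The measure $\mu$ is equivalent to Lebesgue measure, and Hypothesis \ref{A} holds
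with $C=1$ and $\gamma=\bar\gamma\in(0,1)$. In addition, there is $C_r>0$ such that,
for every $\phi\in L^2(\mu)$, the function $\cP_\mu\phi$ has a weak derivative and
$\|(\cP_\mu\phi)'\|_2\le C_r\|\phi\|_2$.
\end{hypothesis}

Taking $C=1$ amounts to asking for contraction in one step, so these are the
hypotheses of \cite{TT}. Hypothesis \ref{B} holds, for instance, for additive noise
with a positive $C^1$ density \cite[Corollary 2.3]{TT}.

\begin{theorem}\label{thm2}
Assume Hypothesis \ref{B}. There are $h_0,D_0>0$, depending only on $\bar\gamma$ and
$C_r$, such that for every $N$ and every hole $H\subset\T^N$ with
$h:=\mu_N(H)\le h_0$ there is a quasi-stationary density $\psi$, with rate of
survival $\lambda$, satisfying
\[
\|\psi-1\|_{W^{1,2}(\mu_N)}\le D_0\sqrt h,\qquad 0\le1-\lambda\le D_0h.
\]
\end{theorem}

\begin{remark}\label{rem:sharp}
Neither exponent in \eqref{eq:rates} can be improved under Hypothesis \ref{A}. Let
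$\mu$ be Lebesgue measure and $\cP_\mu\phi=\frac12\phi+\frac12\int\phi\,d\mu$. Take
$H=J\times\T^{N-1}$, where $J$ is an arc of small length $h$. Direct substitution
shows that
\[
\psi=\frac12\,1_H+\frac{1-h/2}{1-h}\,1_{\T^N\setminus H}
\]
is a quasi-stationary density with $\lambda=1-h/2$, and
$\|\psi-1\|_p\ge\frac12h^{1/p}$. In this example, testing on $1_H$ also gives
$\|\cP_{\mu,N}-\cP_{\mu,H}\|_p\ge\frac12$ for every $h>0$.
\end{remark}

\subsection{Application to vanishing holes}
For a sequence of holes, we obtain Theorems 2.1 and 2.2 of \cite{TT}.

\begin{corollary}\label{cor}
Let $H_N\subset\T^N$ be holes with $h_N:=\mu_N(H_N)\to0$.
\begin{enumerate}
\item Assume Hypothesis \ref{A} and let $p\in(1,\infty)$. There are
$\theta_p\in(0,1)$ and $C_p>0$ such that, for every $\varepsilon\in[0,\frac1p)$ and
all large $N$,
\[
\sigma_{L^p(\mu_N)}(\cP_{\mu,H_N})\subset
B_{\theta_p}(0)\cup B_{C_ph_N^{1-\varepsilon}}(1).
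\]
The second disc contains exactly one point of the spectrum. It is a simple
eigenvalue, with an eigenfunction $\psi_N\ge0$ such that $\Pi\psi_N=1$ and
$\|\psi_N-1\|_p\le C_ph_N^{1/p-\varepsilon}$.
\item Assume Hypothesis \ref{B}. For all large $N$ there is a quasi-stationary
density $\psi_N$, with rate of survival $\lambda_N$, such that
$\|\psi_N-1\|_{W^{1,2}(\mu_N)}\le D_0\sqrt{h_N}$ and
$|\lambda_N-1|\le(1+D_0)h_N$.
\end{enumerate}
\end{corollary}

\section{Tensorization}\label{sec:tensor}

In this section we show that the product chain mixes at a rate independent of $N$.
We apply the one-dimensional operator to one variable after another, and record how
much of the $L^2$ norm is lost each time.

Given a Markov operator $\cQ$ on $(\T,\mu)$, let $\cQ_i$ denote its action on the
$i$-th variable of a function on $\T^N$. Let $E_i$ denote integration of that
variable against $\mu$, which is an orthogonal projection of $L^2(\mu_N)$.
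Operators acting on different variables commute, and
\[
\cQ^{\otimes N}=\cQ_N\cdots\cQ_1,\qquad \cQ_iE_i=E_i\cQ_i=E_i.
\]

\begin{lemma}\label{lem:telescope}
Let $\kappa\in(0,1)$, and suppose that $\|\cQ f\|_2\le\kappa\|f\|_2$ for all
$f\in L^2(\mu)$ of mean zero. For $\phi\in L^2(\mu_N)$, put
$r_i:=(I-E_i)\cQ_{i-1}\cdots\cQ_1\phi$. Then
\begin{equation}\label{eq:telescope}
\|\phi-\Pi\phi\|_2^2\le\sum_{i=1}^N\|r_i\|_2^2
\le\frac{\|\phi\|_2^2-\|\cQ^{\otimes N}\phi\|_2^2}{1-\kappa^2}.
\end{equation}
\end{lemma}

\begin{proof}
The orthogonal projections $M_i:=E_1\cdots E_i$ decrease from $M_0=I$ to $M_N=\Pi$.
Hence $\phi-\Pi\phi$ is the orthogonal sum of the functions
$(M_{i-1}-M_i)\phi=M_{i-1}r_i$. This gives the first inequality.

For the second, let $\phi_0:=\phi$ and $\phi_i:=\cQ_i\phi_{i-1}$. The sums
\[
\phi_{i-1}=E_i\phi_{i-1}+r_i,\qquad \phi_i=E_i\phi_{i-1}+\cQ_ir_i
\]
are both orthogonal, since $r_i$ and $\cQ_ir_i$ have mean zero in the $i$-th
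variable. By the assumption on $\cQ$ and Fubini's theorem,
\[
\|\phi_{i-1}\|_2^2-\|\phi_i\|_2^2=\|r_i\|_2^2-\|\cQ_ir_i\|_2^2
\ge(1-\kappa^2)\|r_i\|_2^2.
\]
It remains to sum over $i$.
\end{proof}

\begin{proposition}\label{prop:mixing}
Under Hypothesis \ref{A}, for all $p\in(1,\infty)$ and all $n,N\ge1$,
\[
\|\cP_{\mu,N}^n-\Pi\|_p\le2C\gamma_p^n.
\]
\end{proposition}

\begin{proof}
If $\Pi\phi=0$, then \eqref{eq:telescope} rearranges to
$\|\cQ^{\otimes N}\phi\|_2\le\kappa\|\phi\|_2$. Taking $\cQ=\cP_\mu^n$ and
$\kappa=C\gamma^n$, we find that $T:=\cP_{\mu,N}^n-\Pi=\cP_{\mu,N}^n(I-\Pi)$
satisfies $\|T\|_2\le C\gamma^n$. (This bound is trivial when $C\gamma^n\ge1$.)
Also $\|T\|_1,\|T\|_\infty\le2$.

The Riesz--Thorin theorem \cite[Theorem 1.1.1]{BL} gives
$\|T\|_p\le\|T\|_s^{1-\alpha}\|T\|_2^\alpha$ whenever $s\in[1,\infty]$,
$\alpha\in[0,1]$ and $\frac1p=\frac{1-\alpha}s+\frac\alpha2$. We take
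$\alpha=\alpha_p$, with $s=1$ if $p\le2$ and $s=\infty$ otherwise.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

Fix $p\in(1,\infty)$, a dimension $N$ and a hole $H$, and abbreviate
$P:=\cP_{\mu,N}$, $L:=\cP_{\mu,H}$ and $h:=\mu_N(H)$. We first compare $L^n$ with
$\Pi$, and then read off the spectrum of $L$ from this comparison. Neither step
uses the product structure.

\begin{proposition}\label{prop:domination}
For every $n\ge1$,
\[
\|L^n1-1\|_p\le(nh)^{\frac1p},\qquad
\|L^n-\Pi\|_p\le2\|P^n-\Pi\|_p+\bigl(nh^{1-\frac1p}\bigr)^{\frac1p}.
\]
\end{proposition}

\begin{proof}
Let $\phi\ge0$ with $\|\phi\|_p\le1$. By positivity, $0\le L^j\phi\le P^j\phi$ for
all $j$, so $u:=P^n\phi-L^n\phi$ is non-negative. Each application of $L$ removes
the mass lying in $H$. Therefore
\begin{equation}\label{eq:mass}
\int u\,d\mu_N=\sum_{j=0}^{n-1}\int_HL^j\phi\,d\mu_N
\le\sum_{j=0}^{n-1}\int_HP^j\phi\,d\mu_N.
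\end{equation}
For $\phi=1$ we have $0\le u\le1$, so $\|u\|_p^p\le\int u\,d\mu_N\le nh$. This is
the first estimate.

For general $\phi$, H\"older's inequality bounds \eqref{eq:mass} by $nh^{1-1/p}$.
Since $\Pi\phi\le1$, we also have $u\le P^n\phi\le1+|(P^n-\Pi)\phi|$, and hence
\[
u\le\min\{u,1\}+|(P^n-\Pi)\phi|.
\]
As $\min\{u,1\}^p\le u$, it follows that
\[
\|u\|_p\le\bigl(nh^{1-\frac1p}\bigr)^{\frac1p}+\|P^n-\Pi\|_p.
\]
The operator $P^n-L^n$ is positive, so its norm can be computed on non-negative
functions and obeys the same bound. The triangle inequality gives the second
estimate.
\end{proof}

The next proposition is a quantitative form of a standard fact about small
perturbations of a rank-one projection.

\begin{proposition}\label{prop:rankone}
Suppose that $\eta:=\|L^n-\Pi\|_p\le\frac16$ for some $n\ge1$. Then there is a
quasi-stationary density $\psi$ with
\begin{equation}\label{eq:apriori}
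\|\psi-1\|_p\le12\,\|L^n1-1\|_p.
\end{equation}
Its rate of survival $\lambda>(3\eta)^{1/n}$ is an algebraically simple eigenvalue
of $L$ on $L^p(\mu_N)$, and the rest of the spectrum lies in
$\{|z|\le(3\eta)^{1/n}\}$.
\end{proposition}

\begin{proof}
Put $A:=L^n$, and note that $\|Af\|_p\le\eta\|f\|_p$ whenever $\Pi f=0$.

\emph{Step 1: the density.} On the closed set
\[
\mathcal D:=\{f\in L^p(\mu_N):f\ge0,\ \Pi f=1,\ \|f\|_p\le2\},
\]
define $\Phi(f):=Af/\Pi Af$. For $f\in\mathcal D$ we have $\|Af-1\|_p\le\frac13$,
so $\Pi Af\ge\frac23$ and $\|Af\|_p\le\frac43$. Thus $\Phi$ maps $\mathcal D$ into
itself. For $f,g\in\mathcal D$ and $v:=A(f-g)$,
\[
\|\Phi(f)-\Phi(g)\|_p=\frac{\|v-\Phi(g)\,\Pi v\|_p}{\Pi Af}
\le\frac92\|v\|_p\le\frac34\|f-g\|_p.
\]
By Banach's theorem, $\Phi$ has a fixed point $\psi\in\mathcal D$, and
$\|\psi-1\|_p\le4\|\Phi(1)-1\|_p$. Since
$\Phi(1)-1=(I-\Pi)(A1-1)/\Pi A1$ has norm at most $3\|A1-1\|_p$, we obtain
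\eqref{eq:apriori}. Moreover, $A\psi=\Lambda\psi$ with
$\Lambda:=\Pi A\psi\ge\frac23>3\eta$.

\emph{Step 2: the spectrum.} Consider the quotient space $Y:=L^p(\mu_N)/\C\psi$.
The class of any $f$ contains $f-\psi\,\Pi f$, which has mean zero and norm at most
$3\|f\|_p$. Hence the operator induced by $A$ on $Y$ has norm at most
$3\eta<\Lambda$. In particular, $\ker(A-\Lambda)=\C\psi$. Since $L$ is positive and
commutes with $A$, we get $L\psi=\lambda\psi$ with $\lambda=\Lambda^{1/n}$.

Consequently $L$ induces an operator $\widetilde L$ on $Y$, whose spectral radius is
at most $(3\eta)^{1/n}<\lambda$. If $|z|>(3\eta)^{1/n}$ and $z\ne\lambda$, then
$z-L$ is bijective on $\C\psi$ and on $Y$, hence on $L^p(\mu_N)$. Finally, the
spectral projection of $L$ at $\lambda$ induces that of $\widetilde L$, which is
zero. Its range is therefore $\C\psi$, so $\lambda$ is algebraically simple.
\end{proof}

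\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\theta>\gamma_p$, we can fix $n\ge1$ with $2C\gamma_p^n\le\theta^n/18$. Let
$K:=13n$, and choose $h_0>0$ so that
\[
\bigl(nh_0^{1-\frac1p}\bigr)^{\frac1p}\le\frac{\theta^n}{18},\qquad Kh_0<1-\theta.
\]
These choices depend only on $p,\theta,C,\gamma$. If $h\le h_0$, then
Propositions \ref{prop:mixing} and \ref{prop:domination} give
$\|L^n-\Pi\|_p\le\theta^n/6$. Proposition \ref{prop:rankone} now provides $\psi$ and
the simple eigenvalue $\lambda$, together with \eqref{eq:spectrum} and the bound
\[
\|\psi-1\|_p\le12(nh)^{\frac1p}\le12n\,h^{\frac1p}.
\]
Integrating $L\psi=\lambda\psi$ and using H\"older's inequality, we find
\[
0\le1-\lambda=\int_H\psi\,d\mu_N\le h+h^{1-\frac1p}\|\psi-1\|_p\le13n\,h.
\]
This proves \eqref{eq:rates}, and $\lambda>\theta$ by the choice of $h_0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

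Theorem \ref{thm1} already supplies the density, so only its gradient has to be
estimated. For this we return to Lemma \ref{lem:telescope}.

\begin{proposition}\label{prop:gradient}
Under Hypothesis \ref{B}, for every $N$ and every $\phi\in L^2(\mu_N)$,
\[
\|\nabla\cP_{\mu,N}\phi\|_2\le G\|\phi\|_2,\qquad
G:=\frac{C_r}{\sqrt{1-\bar\gamma^2}}.
\]
\end{proposition}

\begin{proof}
Use the notation of Lemma \ref{lem:telescope}, with $\cQ=\cP_\mu$ and
$\kappa=\bar\gamma$. Let $S_i$ be the operator $f\mapsto(\cP_\mu f)'$ acting on the
$i$-th variable. It has norm at most $C_r$ on $L^2(\mu_N)$ and commutes with $\cQ_j$
for $j\ne i$. Also $S_iE_i=0$, because $\cP_\mu1=1$. Hence
\[
\partial_i\cP_{\mu,N}\phi=S_i\prod_{j\ne i}\cQ_j\,\phi=\cQ_N\cdots\cQ_{i+1}S_ir_i,
\]
and so $\|\partial_i\cP_{\mu,N}\phi\|_2\le C_r\|r_i\|_2$. Square, sum over $i$ and
apply \eqref{eq:telescope}.
\end{proof}

\begin{remark}
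We have differentiated along lines parallel to the axes. The result is also the
distributional derivative, even if the density of $\mu$ is not bounded below.
Indeed, by the closed graph theorem, $\cP_\mu$ is bounded from $L^2(\mu)$ to
$W^{1,1}(\T,\mathrm{Leb})$, and hence to $L^\infty$. Use the $L^\infty$ bound in the
variables $j\ne i$ and the $W^{1,1}$ bound in the variable $i$. This shows that
$\cP_{\mu,N}\phi$ and $\partial_i\cP_{\mu,N}\phi$ are Lebesgue integrable on $\T^N$,
so Fubini's theorem applies.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $h_0,K,\psi,\lambda$ from Theorem \ref{thm1}, with $p=2$ and
$\theta=(1+\bar\gamma)/2$. Then $\lambda>\frac12$, and the eigenvalue equation can
be written as
\[
\lambda\psi-1=\cP_{\mu,N}\bigl(1_{\T^N\setminus H}(\psi-1)-1_H\bigr).
\]
By Proposition \ref{prop:gradient} and \eqref{eq:rates},
\[
\|\nabla\psi\|_2\le2G\bigl(\|\psi-1\|_2+\sqrt h\bigr)\le2G(K+1)\sqrt h.
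\]
Together with \eqref{eq:rates}, this proves the theorem with $D_0:=K+2G(K+1)$.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), apply Theorem \ref{thm1} with $\theta=\theta_p:=(1+\gamma_p)/2$, and let
$C_p:=2K$. For large $N$ we have $h_N\le h_0$ and
$C_ph_N^{1-\varepsilon}<1-\theta_p$, so the two discs are disjoint. Since $h_N\le1$,
the assertions follow from \eqref{eq:spectrum} and \eqref{eq:rates}. Part (2) is
Theorem \ref{thm2}, applied as soon as $h_N\le h_0$.
\end{proof}

\end{document}
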